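\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\Tr}{Tr}
\begin{document}

\title{Mean field dynamics of compound Bose gases with weak particle loss on polynomial time scales}
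\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a mixture of two Bose gases in the mean field regime, in which each particle is lost at a rate $\kappa$ that may vanish like a power of the particle number $N$. We show that the full many-body state is close in trace norm to an average of Bogoliubov states, whose condensate solves the coupled Hartree equations with small random kicks. The error is at most $CtN^{-1/2}\kappa^{-3}$, with no exponential factor in time. For $\kappa=N^{-a}$, $0<a<1/8$, it stays small during the entire life of the gas, far beyond the time $\log N$. No stability, dispersion or smallness of the Hartree solution is assumed. The result covers Coulomb and Yukawa interactions of either sign, magnetic potentials $A\in L^2_{\rm loc}$, traps and data of finite energy, as well as semi-relativistic particles with softened interactions of any strength.
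\end{abstract}

\section{Introduction}

We study a gas of two species of bosons from which particles slowly escape. While $n_1$ particles of the first species and $n_2$ of the second are present, the Hamiltonian is
\begin{equation}\label{ham}
H_N=\sum_{i=1}^2\sum_{j=1}^{n_i}\Big[S^{(i)}_j+\frac1N\sum_{k>j}u^{(i,i)}(x^{(i)}_j-x^{(i)}_k)\Big]+\frac1N\sum_{j=1}^{n_1}\sum_{k=1}^{n_2}u^{(1,2)}(x^{(1)}_j-x^{(2)}_k).
\end{equation}
Here $N=N_1+N_2$ is the initial number of particles, the $u^{(i,j)}=u^{(j,i)}$ are real and even, and
\[
S^{(i)}\in\Big\{\frac1{2m_i}D_A^2+V^{(i)},\ \sqrt{m_i^2-\Delta}+V^{(i)}\Big\},\qquad D_A=-\ii\nabla+A,
\]
is defined as a form sum, with $m_i>0$ and $0\le V^{(i)}\in L^1_{\rm loc}(\R^3)$.

We regard the species as part of the position. Thus we put $X=\R^3\times\{1,2\}$, $\fh=L^2(X)$, $h=S^{(1)}\oplus S^{(2)}$ and $w((x,i),(y,j))=u^{(i,j)}(x-y)$, and we write $w*f=\int w(\cdot,y)f(y)\,dy$. On the bosonic Fock space over $\fh$ we then have $H_N=\dG(h)+\mathbb V$ with $\mathbb V=N^{-1}\sum_{j<k}w(x_j,x_k)$. Each particle is removed after an independent exponential time of mean $1/\kappa$. This is described by the Cauchy problem
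\begin{equation}\label{master}
\partial_t\rho_{N,t}=-\ii[H_N,\rho_{N,t}]+\cD\rho_{N,t},\qquad
\cD\rho=\kappa\int_X a_x\rho\,a_x^*\,dx-\frac\kappa2(\cN\rho+\rho\cN),
\end{equation}
where $\cN$ is the number operator. On trace class operators supported in $\{\cN\le n\}$ the map $\cD$ is bounded, and the solution is given by Trotter's formula
\begin{equation}\label{trotter}
\cT_t\rho=\lim_{m\to\infty}\big(\e^{t\cD/m}\,\mathcal U_{t/m}\big)^m\rho,\qquad \mathcal U_s\rho=\e^{-\ii sH_N}\rho\,\e^{\ii sH_N}.
\end{equation}
All these maps are contractions in trace norm. Hence they extend to all trace class operators, and so does \eqref{trotter}. We set $\rho_{N,t}=\cT_t\rho_{N,0}$.

Let us first argue heuristically. If the gas stays condensed in a wave function $\phi_t=\psi_t\oplus\varphi_t$, one is led to the damped Hartree system
\begin{equation}\label{hartree}
\ii\partial_t\phi_t=\big(h+w*|\phi_t|^2\big)\phi_t-\frac{\ii\kappa}2\phi_t .
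\end{equation}
Quantum fluctuations have relative size $N^{-1/2}$ and follow the linearized equation. Along an unstable solution they become macroscopic at the Ehrenfest time, of order $\log N$, and no single solution can be expected to describe the gas afterwards. In a closed system the stretching is accompanied by squeezing in the conjugate directions, which prevents us from writing the state as a mixture of well localized ones. Particle loss limits the squeezing. One may therefore split the state again and again into localized pieces and follow each piece with its own solution of \eqref{hartree}. We show that this procedure is accurate.

The derivation of the Hartree equation goes back to \cite{He,GV}. Rates of convergence were obtained in \cite{RSc,KP}, approximations in norm in \cite{GMM,LNS}, and mixtures were treated in \cite{MO,AHH}. Our setting is taken from \cite{AHH}. For general data the quantitative bounds in these works grow at least exponentially in time. Bounds for longer times use special properties of the solution, such as dispersion, see for example \cite{DL}. That decoherence should restore classical behavior beyond the Ehrenfest time was argued in \cite{ZP}. For finitely many degrees of freedom and regular Hamiltonians it was proved by Hern\'andez, Ranard and Riedel \cite{HRR}, see also \cite{GZ}. We compare with their work after the main results.

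\subsection{General assumptions and global well-posedness of the effective dynamics}

All parameters are measured against one energy scale $\Lambda\ge1$, which may depend on $N$. We assume one of the following two conditions.
\begin{enumerate}
\item[(M)] (Magnetic case.) $A\in L^2_{\rm loc}(\R^3;\R^3)$, $u^{(i,j)}\in C^1(\R^3\setminus\{0\})$, and
\[
|x||u^{(i,j)}(x)|+|x|^2|\nabla u^{(i,j)}(x)|\le\lambda,\qquad \lambda^2\max(m_1,m_2)\le\Lambda .
\]
\item[(S)] (Semi-relativistic case.) $u^{(i,j)}(x)=\int\hat u^{(i,j)}(p)\e^{\ii p\cdot x}dp$ with $\int(1+|p|)|\hat u^{(i,j)}(p)|\,dp\le\Lambda$.
\end{enumerate}
Condition (M) includes all Coulomb and Yukawa potentials. In both cases we also assume:
\begin{enumerate}
\item[(I)] $\psi^{\rm in},\varphi^{\rm in}\in L^2(\R^3)$ are normalized, $\langle\psi^{\rm in},S^{(1)}\psi^{\rm in}\rangle\le\Lambda$, $\langle\varphi^{\rm in},S^{(2)}\varphi^{\rm in}\rangle\le\Lambda$, and $R^{-1}\le N_1/N_2\le R$ for a fixed $R$.
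\item[(L)] $N^{-1/6}\le\kappa/\Lambda\le1$.
\end{enumerate}
Constants $c,C>0$ depend only on $R$ and $m_1/m_2$. We write $\fh^+$ for the form domain of $h$, with $\|f\|_+^2=\langle f,(1+h/\Lambda)f\rangle$, and $\|\cdot\|_-$ for the dual norm. On $\fh\otimes\fh$ the same symbols refer to $h_1+h_2$.

To define the effective dynamics we need Gaussian states. Regard $\fh$ as a real Hilbert space with scalar product $(f,g)=\mathrm{Re}\langle f,g\rangle$. Let $J$ be multiplication by $\ii$, and let $B^T$ be the transpose of a real-linear operator $B$. For a bounded, symmetric, positive and boundedly invertible real-linear operator $\Sigma$ put
\[
\Sigma^\vee=J^T\Sigma^{-1}J,\qquad q_\Sigma=\tfrac14(\Sigma+J^T\Sigma J-2).
\]
The operator $q_\Sigma$ is complex-linear. The uncertainty relation $\Sigma\ge\Sigma^\vee$ is equivalent to
\begin{equation}\label{unc}
2|\mathrm{Im}\langle f,g\rangle|\le(f,\Sigma f)+(g,\Sigma g)\qquad(f,g\in\fh),
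\end{equation}
and implies $q_\Sigma\ge0$. When it holds we define
\[
\nu(\Sigma)=\Tr q_\Sigma,\qquad \cK(\Sigma)=\Tr(1+h/\Lambda)q_\Sigma .
\]
We call $\Sigma$ a \emph{covariance} if $\Sigma\ge\Sigma^\vee$ and $\nu(\Sigma)<\infty$, and \emph{pure} if in addition $\Sigma=\Sigma^\vee$. Let $\Phi(f)=a(f)+a^*(f)$. For each $\phi\in\fh$ and each covariance $\Sigma$ there is a unique density operator $G(\phi,\Sigma)$ on Fock space with
\begin{equation}\label{gauss}
\Tr\big(G(\phi,\Sigma)\,\e^{\ii\Phi(f)}\big)=\exp\Big(2\ii\sqrt N(f,\phi)-\tfrac12(f,\Sigma f)\Big),
\end{equation}
see for example \cite{BBKM}. It describes a condensate $\sqrt N\phi$ together with quasi-free excitations, whose one-particle density matrix is $q_\Sigma$. Coherent states correspond to $\Sigma=1$.

We also use the operator geometric mean $B\#B'=B^{1/2}(B^{-1/2}B'B^{-1/2})^{1/2}B^{1/2}$. It is symmetric and monotone in its arguments, commutes with inversion and with congruences, and satisfies $B\#B'\le(B+B')/2$, see \cite{KA}. Consequently, for a covariance $\Sigma$,
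\begin{equation}\label{flat}
\Sigma^\flat:=\Sigma\#\Sigma^\vee\quad\text{satisfies}\quad(\Sigma^\flat)^\vee=\Sigma^\flat,\qquad\Sigma^\flat\le\tfrac12(\Sigma+\Sigma^\vee)\le\Sigma .
\end{equation}
So $\Sigma^\flat$ is a pure covariance with $q_{\Sigma^\flat}\le q_\Sigma$, and $\Sigma-\Sigma^\flat\ge0$ has finite trace. Let $\zeta$ be a centered Gaussian vector in $\fh$ with $\E(f,\zeta)^2=\frac14(f,(\Sigma-\Sigma^\flat)f)$. By \eqref{gauss} and the definition of $q_\Sigma$,
\begin{equation}\label{split}
G(\phi,\Sigma)=\E\,G(\phi+N^{-1/2}\zeta,\Sigma^\flat),\qquad \E|\zeta\rangle\langle\zeta|=q_\Sigma-q_{\Sigma^\flat}.
\end{equation}

Given a solution of \eqref{hartree}, let $M_{t,s}$ be the real-linear propagator of
\begin{equation}\label{lin}
\ii\partial_tf=(h+U_t+K_t+L_t)f,
\end{equation}
where $U_t=w*|\phi_t|^2$, $K_tf=\phi_t\,w*(\bar\phi_tf)$ and $L_tf=\phi_t\,w*(\phi_t\bar f)$. The \emph{effective dynamics} is the right-continuous random process $(\phi_t,\Sigma_t)$ defined by the following two rules, where $t_j=j/\Lambda$.
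\begin{enumerate}
\item[(E1)] On $[t_j,t_{j+1})$ the function $\phi_t$ solves \eqref{hartree}, and
\begin{equation}\label{cov}
\Sigma_t=\e^{-\kappa(t-t_j)}M_{t,t_j}\Sigma_{t_j}M_{t,t_j}^T+\kappa\int_{t_j}^t\e^{-\kappa(t-s)}M_{t,s}M_{t,s}^T\,ds .
\end{equation}
\item[(E2)] At time $t_{j+1}$ the left limit $(\phi,\Sigma)$ is replaced by $(\phi+N^{-1/2}\zeta,\Sigma^\flat)$. Given the past, $\zeta$ has the Gaussian law used in \eqref{split}.
\end{enumerate}
These rules involve only one-particle objects.

\begin{theorem}\label{thm:wp}
Assume {\rm(M)} or {\rm(S)}. Let $\phi_0\in\fh^+$ and let $\Sigma_0$ be a covariance with $\cK(\Sigma_0)<\infty$. Then almost surely the effective dynamics exists for all $t\ge0$, with $\phi_t\in\fh^+$ and with covariances $\Sigma_t$ such that $\cK(\Sigma_t)<\infty$. Between two kicks, $\phi$ is the unique mild solution of \eqref{hartree} that is continuous in $\fh^+$.
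\end{theorem}

The proof is given in Appendix \ref{app:wp}.

\subsection{Main results}

Put $e_1=\psi^{\rm in}\oplus0$, $e_2=0\oplus\varphi^{\rm in}$ and
\begin{equation}\label{data}
\phi_0=\sqrt{N_1/N}\,e_1+\sqrt{N_2/N}\,e_2,\qquad \eps=\frac1{\sqrt N}\Big(\frac\Lambda\kappa\Big)^3 .
\end{equation}
By (L) we have $\eps\le1$.

\begin{theorem}[Coherent initial data]\label{thm:coh}
Assume {\rm(M)} or {\rm(S)}, and {\rm(I)}, {\rm(L)}. Let $\rho_{N,0}=G(\phi_0,1)$ and start the effective dynamics at $(\phi_0,1)$.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item For all $t\ge0$,
\begin{equation}\label{main}
\Tr\big|\rho_{N,t}-\E\,G(\phi_t,\Sigma_t)\big|\le C\eps\,\Lambda t .
\end{equation}
\item There is an event $\cG_t$ of probability at least $1-C\eps^2\Lambda t$ on which, for all $s\le t$,
\[
\|\phi_s\|_+\le C,\qquad\nu(\Sigma_s)\le C(\Lambda/\kappa)^2,\qquad\cK(\Sigma_s)\le C(\Lambda/\kappa)^4 .
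\]
\end{enumerate}
\end{theorem}

For fixed particle numbers we start the effective dynamics differently. Multiply $e_1$ and $e_2$ by independent uniformly distributed phases, and then define $\phi_0$ by \eqref{data}. With $\ell=(\Lambda/\kappa)^{7/4}$, let $\Sigma_0$ be the pure covariance given by
\begin{equation}\label{squeezed}
\Sigma_0e_i=\ell^{-1}e_i,\qquad\Sigma_0Je_i=\ell Je_i\quad(i=1,2),\qquad\Sigma_0=1\text{ on the orthogonal complement}.
\end{equation}

\begin{theorem}[Factorized initial data]\label{thm:fact}
Assume {\rm(M)} or {\rm(S)}, and {\rm(I)}, {\rm(L)}. Let $\rho_{N,0}$ be the projection onto $(\psi^{\rm in})^{\otimes N_1}\otimes(\varphi^{\rm in})^{\otimes N_2}$, and start the effective dynamics as just described. Then for all $t\ge1/\Lambda$,
\begin{equation}\label{main2}
\Tr\big|\rho_{N,t}-\E\,G(\phi_t,\Sigma_t)\big|\le C\eps\,\Lambda t+C(\kappa/\Lambda)^{1/4},
\end{equation}
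and part {\rm(2)} of Theorem \ref{thm:coh} holds as well.
\end{theorem}

These bounds control every bounded observable of the gas. For observables of finitely many particles only the condensate matters. Let $\gamma^{(k)}_{N,t}$ be the operator on $\fh^{\otimes k}$ with kernel $N^{-k}\Tr(\rho_{N,t}\,a^*_{y_1}\cdots a^*_{y_k}a_{x_k}\cdots a_{x_1})$.

\begin{corollary}\label{cor}
In the setting of either theorem let $t\ge1/\Lambda$, and let $\delta$ be the right hand side of \eqref{main}, respectively \eqref{main2}. Then for each $k\ge1$,
\[
\Tr\Big|\gamma^{(k)}_{N,t}-\E\big[1_{\cG_t}\,|\phi_t\rangle\langle\phi_t|^{\otimes k}\big]\Big|\le C_k\sqrt\delta .
\]
\end{corollary}

\begin{proof}
Put $\sigma=\E[1_{\cG_t}G(\phi_t,\Sigma_t)]$, so that $\Tr|\rho_{N,t}-\sigma|\le C\delta$. The expectation of $(\cN/N)^{2k}$ is at most $C_k$ in both states. For $\rho_{N,t}$ this holds because particles are only removed. For $\sigma$ it follows by shifting $a_x$ to $\sqrt N\phi_t(x)+a_x$ and using Lemma \ref{lem:wick} below, as $\nu(\Sigma_t)\le CN^{1/3}$ on $\cG_t$.

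Testing the $k$-particle density matrix against an operator of norm one amounts to taking the expectation of an operator that commutes with $\cN$ and is bounded by $(\cN/N)^k$ in each sector. Splitting at $(\cN/N)^k=\delta^{-1/2}$, we find that the $k$-particle density matrices of $\rho_{N,t}$ and $\sigma$ differ by at most $C_k\sqrt\delta$ in trace norm. Finally, the same shift and the Cauchy--Schwarz inequality show that on $\cG_t$ the $k$-particle density matrix of $G(\phi_t,\Sigma_t)$ differs from $|\phi_t\rangle\langle\phi_t|^{\otimes k}$ by at most $C_k\sqrt{(1+\nu(\Sigma_t))/N}\le C_k\eps\le C_k\sqrt\delta$.
\end{proof}

\begin{remark}
\begin{enumerate}[label=\arabic*),leftmargin=1.6em,itemsep=1mm]
\item Fix $\Lambda$ and let $\kappa=N^{-a}$ with $0<a<1/8$. For $t\ll N^a$ only a vanishing fraction of the particles has been lost. At $t=2N^a\log N$ the gas is empty with probability at least $1-1/N$. Up to that time the error in \eqref{main} is $O(N^{4a-1/2}\log N)$, which tends to zero.

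\item By part (2) of Theorem \ref{thm:coh}, the members of the mixture have only $O(N^{2a})$ excitations. By \eqref{split}, the kicks have root mean square $O(N^{a-1/2})$. Different realizations may nevertheless separate macroscopically. The theorems give the resulting probabilities, whether or not the Hartree flow is chaotic.

\item The bounds are polynomial in $\Lambda$ as well. Thus they are small during the whole life of the gas for $u^{(i,j)}=N^{3\beta}v^{(i,j)}(N^\beta\cdot)$ with $v^{(i,j)}\in C^1_c$ of any sign, if $4\beta+a<1/8$. The same is true for boson stars of any mass whose Newton potential is smoothed on the scale $N^{-\beta}$, if $2\beta+a<1/8$. In these examples the limiting equations can blow up in finite time (see \cite{FL} for boson stars). The approximation in \cite{MiS} ends at the blow-up time, whereas ours continues.

\item The loss is essential for our proof, and we obtain no long time result for the closed system $\kappa=0$. We do not claim that the exponents are optimal. The unsoftened Coulomb potential is covered in case (M) only.

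\item The overall strategy is due to \cite{HRR}: one approximates the state by a mixture of Gaussians whose squeezing is limited by the noise, and adds up local errors using the contractivity of the true evolution. Gaussian trajectories are also used numerically, see \cite{VW}, and in finite dimension the pure covariance $\Sigma^\flat$ appears in \cite{LHAW}. In \cite{HRR} a bound on $\|\Sigma\|$ suffices, the constants grow with the number of modes, and the Hamiltonian has bounded higher derivatives. For a Bose gas in the continuum one has to bound the total number of excitations and, because of the Coulomb singularity, their kinetic energy, both uniformly in time. These bounds (Lemmas \ref{lem:lin} and \ref{lem:sq} and Proposition \ref{prop:unif}) are the main new ingredients. To our knowledge, Theorems \ref{thm:coh} and \ref{thm:fact} are the first approximations of the many-body state of such a gas that hold for polynomially long times and for arbitrary condensates of finite energy.
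\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm:coh} and \ref{thm:fact}}

We first study the linearized flow over one time step, and then prove bounds on the effective dynamics that are uniform in time. After that we compare with the many-body evolution, for Gaussian and for factorized data.

Dividing $h$, $w$ and $\kappa$ by $\Lambda$ and multiplying time by $\Lambda$, we may work in units where $\Lambda=1$. Then $t_j=j$, $\kappa\le1$ and $\eps=N^{-1/2}\kappa^{-3}$. Assumptions (M) and (S) enter only through the next lemma, which is proved in Appendix \ref{app:H}.

\begin{lemma}\label{lem:H}
Let $f,k\in\fh^+$, $g\in\fh$, $\omega=w*(\bar fg)$ and $U=w*|f|^2$. Then
\begin{align}
\sup\nolimits_x\|w(x,\cdot)f\|&\le C_0\|f\|_+,\label{H1}\\
\|\omega k\|_++\|\bar\omega k\|_+&\le C\|f\|_+\|g\|\,\|k\|_+,\label{H2}\\
|\mathrm{Im}\langle h^{1/2}k,h^{1/2}Uk\rangle|&\le C\|f\|_+^2\|k\|_+\|k\|,\label{H3}\\
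\|w\,(g\otimes f)\|_-&\le C\|g\|_-\|f\|_+ .\label{H4}
\end{align}
\end{lemma}

By \eqref{H1} and the Kato--Rellich theorem, $H_N$ is self-adjoint in each sector on the domain of $\dG(h)$. We use the modified energy
\[
\cE(\phi)=\|\phi\|_+^2+\tfrac12\langle\phi,(w*|\phi|^2)\phi\rangle+C_0^2\|\phi\|^6 .
\]
In Appendix \ref{app:wp} we show that solutions of \eqref{hartree} obey
\begin{equation}\label{energy}
\tfrac34\|\phi_t\|_+^2\le\cE(\phi_t)\le\e^{-2\kappa t/5}\cE(\phi_0).
\end{equation}
By (I), our initial data satisfy $\cE(\phi_0)\le E_0$ for a constant $E_0\ge1$, which we now fix.

\subsection{The linearized flow}

In this subsection $\phi_t$ solves \eqref{hartree} on $[0,1]$ with $\cE(\phi_0)\le E_0$. By \eqref{H1}, $U_t$ is bounded and $K_t,L_t$ are Hilbert--Schmidt, with norms at most $C$. We have $L_tf=\int g_t(\cdot,y)\bar f(y)\,dy$, where $g_t=w\,(\phi_t\otimes\phi_t)$. Put
\[
\mathbb H_2(t)=\dG(U_t+K_t)+\frac12\iint\big(g_t(x,y)a_x^*a_y^*+\text{h.c.}\big)\,dx\,dy .
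\]
We recall the standard facts about such quadratic generators, which follow from the Dyson series in the interaction picture, see \cite{GV}. The map $M_{t,s}$ is symplectic, and $\|M_{t,s}\|,\|M_{t,s}^{-1}\|\le C$. There is a unitary propagator $\mathbb U_{t,s}$ that preserves the domain of each power of $\cN$. On $D(\cN)$ it solves the Schr\"odinger equation with generator $\dG(h)+\mathbb H_2(t)$ in the mild sense, and
\begin{equation}\label{bog}
\mathbb U_{t,s}^*\Phi(f)\mathbb U_{t,s}=\Phi(M_{t,s}^Tf).
\end{equation}
In particular, $\mathbb U_{t,s}$ transforms $G(0,\Sigma)$ into $G(0,M_{t,s}\Sigma M_{t,s}^T)$. As $M=M_{t,s}$ is symplectic, $(M\Sigma M^T)^\vee=M\Sigma^\vee M^T$.

\begin{lemma}\label{lem:lin}
Let $0\le s\le t\le1$, $M=M_{t,s}$, and let $\Sigma$ be a covariance. Then
\begin{equation}\label{growth}
\nu(M\Sigma M^T)\le C(1+\nu(\Sigma)),\qquad
\sqrt{\cK(M\Sigma M^T)}\le\sqrt{\cK(\Sigma)}+C\sqrt{1+\nu(\Sigma)} .
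\end{equation}
\end{lemma}

The coefficient one in front of $\sqrt{\cK(\Sigma)}$ is what will allow a weak loss to control the kinetic energy.

\begin{proof}
Write $M=M^{\rm l}+M^{\rm a}$, where $M^{\rm l}=\frac12(M+J^TMJ)$ is complex-linear and $M^{\rm a}$ is antilinear. We claim that
\begin{equation}\label{tame}
\|M^{\rm l}f\|_+\le\|f\|_++C\|f\|,\qquad\|(1+h)^{1/2}M^{\rm a}\|_{HS}\le C .
\end{equation}

By \eqref{H2}, $U_t$ is bounded on $\fh^+$, and $K_t,L_t$ are bounded from $\fh$ to $\fh^+$. So for $f\in\fh^+$ and $f_t=M_{t,s}f$, the function $\e^{\ii th}f_t$ is $C^1$ in $\fh^+$. Using \eqref{H3} for the term with $U_t$, we get $\partial_t\|f_t\|_+^2\le C\|f_t\|_+\|f_t\|$. This gives the first bound in \eqref{tame} for $M$, and hence for $M^{\rm l}$.

Let $P_{t,s}$ be the unitary propagator of $h+U_t$, which is also bounded on $\fh^+$. Duhamel's formula gives $\|M_{r,s}-P_{r,s}\|_{HS}\le C$, and it can be written as
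\[
M=P_{t,s}-\ii\int_s^tP_{t,r}(K_r+L_r)P_{r,s}\,dr-\ii\int_s^tP_{t,r}(K_r+L_r)(M_{r,s}-P_{r,s})\,dr .
\]
The last term is Hilbert--Schmidt from $\fh$ to $\fh^+$ with norm at most $C$. The antilinear part of the other two terms is $-\ii\int_s^tP_{t,r}L_rP_{r,s}\,dr$. After composition on the right with the unitary $P_{s,t}$, its kernel is $-\ii\chi_t$, where
\[
\chi_t=\int_s^t(P_{t,r}\otimes P_{t,r})g_r\,dr .
\]
So it suffices to show $\|\chi_t\|_+\le C$. The operator $U_r\otimes1+1\otimes U_r$ is bounded for $\|\cdot\|_+$. By a Dyson expansion in this operator, it is enough to bound $\chi_t^0=\int_s^t\e^{-\ii(t-r)(h_1+h_2)}g_r\,dr$. Equation \eqref{hartree} gives $\|\partial_r\phi_r\|_-\le C$. By \eqref{H4} and the symmetry of $w$, it follows that $\|\partial_rg_r\|_-\le C$. With $B=1+h_1+h_2$, an integration by parts yields
\[
\|\chi^0_t\|_+=\Big\|\int_s^t\big(\partial_r\e^{-\ii(t-r)B}\big)\,\e^{\ii(t-r)}B^{-1/2}g_r\,dr\Big\|\le C\sup_r\big(\|g_r\|_-+\|\partial_rg_r\|_-\big)\le C .
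\]
This proves \eqref{tame}.

By \eqref{bog}, $\mathbb U_{t,s}^*a(f)\mathbb U_{t,s}=a((M^{\rm l})^Tf)+a^*((M^{\rm a})^Tf)$. With $q=q_\Sigma$ and $q'=q_{M\Sigma M^T}$, this implies
\[
\langle f,q'f\rangle^{1/2}\le\|q^{1/2}(M^{\rm l})^Tf\|+\|(1+q)^{1/2}(M^{\rm a})^Tf\| .
\]
For a bounded operator $B\ge0$, let $f$ run through the image of an orthonormal basis under $B^{1/2}$. Minkowski's inequality gives
\[
(\Tr Bq')^{1/2}\le\|B^{1/2}M^{\rm l}q^{1/2}\|_{HS}+\|B^{1/2}M^{\rm a}\|_{HS}\sqrt{1+\nu(\Sigma)} .
\]
By monotone convergence this also holds for $B=1+h$. Now take $B=1$ and $B=1+h$, and use \eqref{tame}.
\end{proof}

\subsection{Bounds that are uniform in time}

The next lemma shows that one step of (E1), followed by (E2), does not let the fluctuations grow beyond a fixed size.

\begin{lemma}\label{lem:sq}
Let $\cE(\phi_0)\le E_0$ and let $\Sigma_0$ be pure. Define $\Sigma_t$ on the closed interval $[0,1]$ by \eqref{cov} with $j=0$.
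\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item $\kappa\|\Sigma_1^\flat\|\le C_1\sqrt{\kappa\|\Sigma_0\|}$ for a constant $C_1\ge1$.
\item If $\kappa\|\Sigma_0\|\le\e C_1^2$, then $\nu(\Sigma_1^\flat)\le\max\big(\nu(\Sigma_0),C\kappa^{-2}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Purity gives $\|\Sigma_0^{-1}\|=\|\Sigma_0\|\ge1$. From \eqref{cov} we read off $c\kappa\le\Sigma_1\le C\|\Sigma_0\|$. By monotonicity of the geometric mean, $\|\Sigma_1^\flat\|^2\le\|\Sigma_1\|\|\Sigma_1^{-1}\|\le C\|\Sigma_0\|/\kappa$.

(2) Let $\Tr_\R$ be the trace on the real Hilbert space. It equals $2\Tr$ on complex-linear self-adjoint operators. Put
\[
F(\Sigma)=\Tr_\R(\Sigma+\Sigma^{-1}-2)=\Tr_\R\,\Sigma^{-1}(\Sigma-1)^2 .
\]
If $\Sigma$ is pure, then $J^T\Sigma J=\Sigma^{-1}$, so $F(\Sigma)=8\nu(\Sigma)$. In general, \eqref{flat} gives
\[
8q_{\Sigma^\flat}\le(\Sigma+\Sigma^{-1}-2)+J^T(\Sigma+\Sigma^{-1}-2)J,
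\]
and hence $8\nu(\Sigma^\flat)\le F(\Sigma)$. It is therefore enough to prove
\begin{equation}\label{Fgoal}
F(\Sigma_1)\le\max\big(F(\Sigma_0),C\kappa^{-2}\big).
\end{equation}

Conjugation by $\e^{\ii th}$ changes neither $F$ nor the spectrum, so we compute in the interaction picture. There
\[
\partial_t\Sigma=[B^{\rm a},\Sigma]+B^{\rm s}\Sigma+\Sigma B^{\rm s}-\kappa(\Sigma-1).
\]
Here $B^{\rm a}$ is conjugate to $-\ii(U_t+K_t)$, so it is bounded and antisymmetric. The operator $B^{\rm s}$ is conjugate to $-\ii L_t$, so it is symmetric with $\|B^{\rm s}\|_{HS}\le C$. Since $F(\Sigma_0)<\infty$, the operator $\Sigma_0-1$ is Hilbert--Schmidt, and by the equation $\Sigma-1$ is $C^1$ in the Hilbert--Schmidt norm. We obtain
\begin{equation}\label{Fdot}
\partial_tF=\Tr_\R(1-\Sigma^{-2})\partial_t\Sigma=2\Tr_\R B^{\rm s}(\Sigma-\Sigma^{-1})-\kappa Y,
\end{equation}
where
\[
Y=\Tr_\R\,y(\Sigma),\qquad y(\sigma)=\frac{(\sigma-1)^2(\sigma+1)}{\sigma^2}.
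\]
Clearly $Y\ge F$. We claim that also
\begin{equation}\label{pair}
\|\Sigma_t-\Sigma_t^{-1}\|_{HS}^2\le CY .
\end{equation}

This does not hold eigenvalue by eigenvalue, since $(\sigma-\sigma^{-1})^2=(\sigma+1)y(\sigma)$. We show instead that each large eigenvalue is accompanied by a small one. The covariance $\Sigma'=M_{t,0}\Sigma_0M_{t,0}^T$ is pure, and $\Sigma'\ge c\kappa$ by the assumption on $\|\Sigma_0\|$. Thus $\Sigma_t\le\Sigma'+C\kappa\le C_2\Sigma'$ with $C_2\ge1$, and therefore
\[
\Sigma_t^\vee\ge C_2^{-1}\Sigma'\ge C_2^{-2}\Sigma_t .
\]
Let $\sigma_1\ge\sigma_2\ge\dots$ be the eigenvalues of $\Sigma_t$ above $2C_2^2$. The operator $\Sigma_t^\vee$ is orthogonally equivalent to $\Sigma_t^{-1}$. By the min-max principle, the $j$-th smallest eigenvalue $\sigma_j'$ of $\Sigma_t$ satisfies $\sigma_j'\le C_2^2/\sigma_j<1/2$. Hence
\[
(\sigma_j-\sigma_j^{-1})^2\le\sigma_j^2\le4C_2^4\,y(\sigma_j').
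\]
All other eigenvalues satisfy $(\sigma-\sigma^{-1})^2\le(2C_2^2+1)y(\sigma)$. Summing gives \eqref{pair}.

By \eqref{Fdot} and \eqref{pair}, $\partial_tF\le C_3\sqrt Y-\kappa Y$. Since $Y\ge F$, this is negative whenever $F>C_3^2\kappa^{-2}$, and \eqref{Fgoal} follows.
\end{proof}

We now turn to the whole process. Let $\zeta_j$ be the Gaussian vector used at time $j$. For a small constant $c_0$, fixed in the next proof, define
\[
\cG_t=\big\{\|\zeta_j\|_+\le c_0\kappa\sqrt N\text{ for all integers }1\le j\le t\big\}.
\]

\begin{proposition}\label{prop:unif}
Suppose that
\begin{equation}\label{init}
\cE(\phi_0)\le E_0,\qquad\Sigma_0\text{ is pure},\qquad\|\Sigma_0\|\le\kappa^{-7/4},\qquad\cK(\Sigma_0)\le\kappa^{-7/4}.
\end{equation}
Then on $\cG_j$, for all $t<j+1$ and for the left limit at $j+1$,
\begin{equation}\label{unif}
\cE(\phi_t)\le E_0,\qquad\nu(\Sigma_t)\le C\kappa^{-2},\qquad\cK(\Sigma_t)\le C\kappa^{-4}.
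\end{equation}
Moreover $\mathbb P(\cG_j\setminus\cG_{j+1})\le C\eps^2$ for all $j\ge0$.
\end{proposition}

\begin{proof}
If $\cE\le E_0$ at the start of a step, then $\cE\le E_0-c\kappa$ at its end, by \eqref{energy}. The functional $\cE$ is Lipschitz on bounded subsets of $\fh^+$. So for $c_0$ small, a kick of $\fh^+$-norm at most $c_0\kappa$ leaves $\cE\le E_0$. This proves the first bound, and Lemmas \ref{lem:lin} and \ref{lem:sq} apply to every step under consideration.

Formula \eqref{cov} is a convex combination, $q_\Sigma$ is affine in $\Sigma$, and $q_1=0$. Hence \eqref{growth} gives, for an integer $i\le j$ and $0\le s<1$,
\begin{equation}\label{step}
\begin{aligned}
\nu(\Sigma_{i+s})&\le C(1+\nu(\Sigma_i)),\\
\sqrt{\cK(\Sigma_{i+s})}&\le\e^{-\kappa s/2}\sqrt{\cK(\Sigma_i)}+C\sqrt{1+\nu(\Sigma_i)} .
\end{aligned}
\end{equation}
The same holds for the left limit at $s=1$. It also holds after the kick, because $q_{\Sigma^\flat}\le q_\Sigma$.

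We have $\kappa\|\Sigma_0\|\le\kappa^{-1}$. By induction, Lemma \ref{lem:sq}(1) gives $\kappa\|\Sigma_i\|\le C_1^2\kappa^{-2^{-i}}$. This is at most $\e C_1^2$ for $i\ge i_0:=\lceil\log_2\log(\e/\kappa)\rceil$. For $i\le i_0$, the first line of \eqref{step} yields
\[
\nu(\Sigma_i)\le C^{i_0+1}\kappa^{-7/4}\le C\big(\log(\e/\kappa)\big)^C\kappa^{-7/4}\le C\kappa^{-2}.
\]
For $i>i_0$ this bound is preserved by Lemma \ref{lem:sq}(2), and \eqref{step} extends it to intermediate times.

The second line of \eqref{step} now gives $\sqrt{\cK(\Sigma_{i+1})}\le\e^{-\kappa/2}\sqrt{\cK(\Sigma_i)}+C\kappa^{-1}$. Summing the geometric series proves the last bound in \eqref{unif}.

Finally, by \eqref{split}, the conditional expectation of $\|\zeta_{j+1}\|_+^2$ given the past is at most $C\kappa^{-4}$ on $\cG_j$. Chebyshev's inequality gives $\mathbb P(\cG_j\setminus\cG_{j+1})\le C\kappa^{-6}N^{-1}=C\eps^2$.
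\end{proof}

Both $\Sigma_0=1$ and the covariance \eqref{squeezed} satisfy \eqref{init}. Indeed, for the latter $q_{\Sigma_0}\le\frac\ell4\sum_i|e_i\rangle\langle e_i|$, and $\|e_i\|_+^2\le2$. This proves part (2) of Theorem \ref{thm:coh} in the setting of both theorems.

\subsection{The case of Gaussian initial data}

We need the following moment bounds.

\begin{lemma}\label{lem:wick}
Let $\langle\cdot\rangle$ denote the expectation in $G(0,\Sigma)$, and let $\nu=\nu(\Sigma)$. For every integer $p\ge0$,
\[
\langle(\cN+1)^p\rangle\le C_p(1+\nu)^p,\qquad\langle\dG(1+h)\,\cN^p\rangle\le C_p\,\cK(\Sigma)(1+\nu)^p .
\]
\end{lemma}

\begin{proof}
Let $q=q_\Sigma$, and define the antilinear operator $\alpha$ by $\langle g,\alpha f\rangle=\langle a(g)a(f)\rangle$. By the Cauchy--Schwarz inequality, both $\|\alpha f\|^2$ and $\|qf\|^2$ are at most $(1+\nu)\langle f,qf\rangle$. In particular $\|\alpha\|_{HS},\|q\|_{HS}\le1+\nu$. Apply Wick's theorem to
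\[
\int\langle a^*(f)\,a^*_{x_1}\cdots a^*_{x_j}a_{x_j}\cdots a_{x_1}\,a(f)\rangle\,dx_1\cdots dx_j .
\]
Each pairing has $j+1$ factors $q$ or $\alpha$, possibly conjugated. They form closed loops and one open chain that joins the two copies of $f$. A loop with one factor equals $\nu$, and longer loops are bounded by products of Hilbert--Schmidt norms. The chain either equals $\langle f,qf\rangle$, or begins and ends with $qf$ or $\alpha f$. So the integral is at most $C_j\langle f,qf\rangle(1+\nu)^j$. Without $a^*(f)$ and $a(f)$ there are only loops, and the bound is $C_j(1+\nu)^j$.

Normal ordering $(\cN+1)^p$ now gives the first claim, as well as
\[
\langle a^*(f)(\cN+1)^pa(f)\rangle\le C_p\langle f,qf\rangle(1+\nu)^p .
\]
For bounded $B\ge0$, sum this over the image of an orthonormal basis under $B^{1/2}$. Letting $B$ increase to $1+h$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:local}
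Let $(\phi_0,\Sigma_0)$ satisfy the bounds \eqref{unif}, and let $(\phi_t,\Sigma_t)$ be given by {\rm(E1)} on $[0,1]$. Then
\[
\Tr\big|\cT_tG(\phi_0,\Sigma_0)-G(\phi_t,\Sigma_t)\big|\le C\eps t\qquad(0\le t\le1).
\]
\end{lemma}

\begin{proof}
We use \eqref{trotter} with $s_k=kt/m$ and $\eta=\e^{-\kappa t/m}$. The map $\e^{t\cD/m}$ is the standard attenuation channel, characterized by
\[
\Tr\big(\e^{\ii\Phi(f)}\,\e^{t\cD/m}\rho\big)=\e^{-(1-\eta)\|f\|^2/2}\Tr\big(\e^{\ii\Phi(\sqrt\eta f)}\rho\big).
\]
Thus it maps $G(\phi,\Sigma)$ exactly to $G(\sqrt\eta\,\phi,\eta\Sigma+1-\eta)$. Define
\[
\Sigma^{(0)}=\Sigma_0,\qquad\Sigma^{(k+1)}=\eta M_{s_{k+1},s_k}\Sigma^{(k)}M_{s_{k+1},s_k}^T+1-\eta .
\]
For $s\in[s_k,s_{k+1}]$ put $\hat\phi_s=\e^{\kappa(s-s_k)/2}\phi_s$ and $\hat\Sigma_s=M_{s,s_k}\Sigma^{(k)}M_{s,s_k}^T$. Then $\ii\partial_s\hat\phi_s=(h+U_s)\hat\phi_s$. The covariance $\hat\Sigma_s$ is a convex combination of $M_{s,0}\Sigma_0M_{s,0}^T$ and of the $M_{s,s_j}M_{s,s_j}^T$ with $j\le k$. So by Lemma \ref{lem:lin}, uniformly in $m$,
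\begin{equation}\label{hat}
\nu(\hat\Sigma_s)\le C\kappa^{-2},\qquad\cK(\hat\Sigma_s)\le C\kappa^{-4}.
\end{equation}

We estimate the error made in one unitary step. Let $W_s=\exp\big(\sqrt N(a^*(\hat\phi_s)-a(\hat\phi_s))\big)$, and put $\mathbb B_s=\sqrt N\Phi(U_s\hat\phi_s)+\mathbb H_2(s)$. Shifting the creation and annihilation operators gives, up to an additive real constant,
\[
W_s^*\mathbb VW_s=\mathbb B_s+\mathbb X_s,\qquad\mathbb X_s=\mathbb H_3+\mathbb V+\big(\e^{\kappa(s-s_k)}-1\big)\mathbb B_s,
\]
where
\[
\mathbb H_3=N^{-1/2}\int a_x^*\,\Phi\big(w(x,\cdot)\hat\phi_s\big)\,a_x\,dx .
\]
By \eqref{H1} and the Cauchy--Schwarz inequality,
\begin{equation}\label{H34}
\|\mathbb H_3\xi\|\le CN^{-1/2}\|(\cN+1)^{3/2}\xi\|,\qquad\|\mathbb V\xi\|\le CN^{-1}\|\dG(1+h)^{1/2}\cN^{3/2}\xi\| .
\end{equation}
The above expansion holds on all vectors for which the right hand sides are finite, as one sees by truncating $w$. Lemma \ref{lem:wick} and \eqref{hat} give
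\begin{equation}\label{res}
\big\|\mathbb X_s\,G(0,\hat\Sigma_s)^{1/2}\big\|_{HS}\le CN^{-1/2}\kappa^{-3}+CN^{-1}\kappa^{-5}+\frac{C_N}m\le C\eps+\frac{C_N}m,
\end{equation}
where $C_N$ does not depend on $m$. In the last step we used (L).

Let $\xi$ be an eigenvector of $G(0,\Sigma^{(k)})$ with positive eigenvalue, and put $\xi_s=\mathbb U_{s,s_k}\xi$. The function $\e^{\ii sh}\hat\phi_s$ is $C^1$ in $\fh$. Hence $\e^{\ii s\dG(h)}W_s\xi_s$ is $C^1$, with derivative $-\ii\e^{\ii s\dG(h)}W_s(\mathbb B_s+b_s)\xi_s$ for some $b_s\in\R$. Let $\Theta\in D(\dG(h))$ have finitely many particles. For a real phase $\vartheta_s$ with $\vartheta_{s_k}=0$, which does not depend on $\xi$ or $\Theta$, we then have
\[
\partial_s\big\langle\e^{-\ii sH_N}\Theta,\e^{\ii\vartheta_s}W_s\xi_s\big\rangle=\ii\big\langle\e^{-\ii sH_N}\Theta,\e^{\ii\vartheta_s}W_s\mathbb X_s\xi_s\big\rangle .
\]
Such $\Theta$ are dense, so
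\[
\big\|\e^{-\ii tH_N/m}W_{s_k}\xi-\e^{\ii\vartheta_{s_{k+1}}}W_{s_{k+1}}\xi_{s_{k+1}}\big\|\le\int_{s_k}^{s_{k+1}}\|\mathbb X_s\xi_s\|\,ds .
\]
We sum over $\xi$, weighted with the eigenvalues, and use \eqref{res}. Applying the contraction $\e^{t\cD/m}$ afterwards, we obtain
\[
\Tr\big|\e^{t\cD/m}\mathcal U_{t/m}G(\phi_{s_k},\Sigma^{(k)})-G(\phi_{s_{k+1}},\Sigma^{(k+1)})\big|\le\frac{2t}m\Big(C\eps+\frac{C_N}m\Big).
\]
Adding these errors and using \eqref{trotter} gives
\[
\limsup_{m\to\infty}\Tr\big|\cT_tG(\phi_0,\Sigma_0)-G(\phi_t,\Sigma^{(m)})\big|\le C\eps t .
\]

Finally, $\Sigma^{(m)}$ is a Riemann sum for \eqref{cov} and converges weakly to $\Sigma_t$. So the expectations \eqref{gauss} converge. By Kaplansky's density theorem, the trace norm can be computed by testing against linear combinations of the $\e^{\ii\Phi(f)}$ of norm at most one. It is therefore lower semicontinuous under this convergence, and the lemma follows.
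\end{proof}

Now assume \eqref{init} and put $\sigma_t=\E[1_{\cG_t}G(\phi_t,\Sigma_t)]$. Proposition \ref{prop:unif} and Lemma \ref{lem:local} give
\[
\Tr|\cT_s\sigma_j-\sigma_{j+s}|\le C\eps s\qquad(0\le s<1).
\]
The same bound holds at $s=1$ for the state $\sigma_{j+1}^-$ formed with the left limits and the event $\cG_j$. By \eqref{split},
\[
\sigma_{j+1}^-=\E\big[1_{\cG_j}G(\phi_{j+1},\Sigma_{j+1})\big],\qquad\text{so}\qquad\Tr|\sigma_{j+1}^--\sigma_{j+1}|=\mathbb P(\cG_j\setminus\cG_{j+1})\le C\eps^2 .
\]
Since $\cT_t$ is a linear contraction, these errors add up. Removing the indicator costs at most $C\eps^2t$. We conclude that under \eqref{init},
\begin{equation}\label{gaussmain}
\Tr\big|\cT_tG(\phi_0,\Sigma_0)-\E\,G(\phi_t,\Sigma_t)\big|\le C\eps t\qquad(t\ge0).
\end{equation}
For $\Sigma_0=1$ this completes the proof of Theorem \ref{thm:coh}.\qed

\subsection{The case of factorized initial data}

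A state with fixed particle numbers is not Gaussian. We show that after a short time the loss has erased the difference. We may assume that $N$ is large, because for bounded $N$ the claim is trivial by (L).

Let $e_i(s)=P_{s,0}e_i$ for $0\le s\le1$. Before the first kick we have
\[
\phi_s=\e^{-\kappa s/2}\sum_i\sqrt{N_i/N}\,e_i(s),\qquad\|e_i(s)\|_+\le C .
\]
For $\bn=(n_1,n_2)$, let $\Pi_\bn(s)$ be the projection onto the state with $n_i$ particles in $e_i(s)$. It does not depend on the random phases. With $\bN=(N_1,N_2)$ we have $\rho_{N,0}=\Pi_\bN(0)$.

In the state $G(\phi_0,\Sigma_0)$ only the modes $e_1$ and $e_2$ are occupied. Averaging over the phases therefore gives
\[
\E\,G(\phi_0,\Sigma_0)=\sum_\bn p_\bn\Pi_\bn(0)
\]
for a probability distribution $p$. After the shift by $\sqrt N\phi_0$, the number of particles in $e_i$ becomes $N_i+\sqrt{N_i}\,\Phi(e_i)+a^*(e_i)a(e_i)$. By \eqref{squeezed}, Lemma \ref{lem:wick} and $\ell\le N^{1/3}$,
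\begin{equation}\label{var}
\sum_\bn p_\bn|\bn-\bN|^2\le C(N/\ell+\ell^2)\le CN/\ell .
\end{equation}

Let $|\bn-\bN|\le\sqrt N$, and let $b_{\bn,s}$ be the product of the two binomial laws with parameters $n_i$ and $\e^{-\kappa s}$. We claim that
\begin{equation}\label{binom}
\Tr\Big|\cT_s\Pi_\bn(0)-\sum_\bk b_{\bn,s}(\bk)\Pi_\bk(s)\Big|\le Cs\qquad(0\le s\le1).
\end{equation}
On the projections $\Pi_\bk(s)$, the map $\cD$ acts as the generator of the death process whose law is $b_{\bn,s}$. Each $\Pi_\bk(s)$ evolves with the Hamiltonian $\dG(h+U_s)$. So the sum in \eqref{binom} is a mild solution of \eqref{master} up to the source term
\[
\sum_\bk b_{\bn,s}(\bk)\,\ii[Z,\Pi_\bk(s)],\qquad Z=\frac1N\sum_{j<l}w(x_j,x_l)-\sum_jU_s(x_j).
\]
The trace norm of $[Z,\Pi_\bk(s)]$ is twice the standard deviation of $Z$ in the state $\Pi_\bk(s)$, in which the $x_j$ are independent. Decompose $Z$ into its mean and mutually orthogonal functions of one and of two variables. Using \eqref{H1} and the formula for $\phi_s$, we find
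\[
\operatorname{Var}Z\le\frac1{N^2}\sum_{j<l}\E\,w(x_j,x_l)^2+\sum_j\Big\|\frac1N\sum_{l\ne j}\E\,w(\cdot,x_l)-U_s\Big\|_\infty^2\le C+\frac CN|\bk-\e^{-\kappa s}\bN|^2 .
\]
The average of the right hand side under $b_{\bn,s}$ is bounded. Duhamel's formula now gives \eqref{binom}.

Binomial laws are unimodal. Hence the total variation distance between those with parameters $(n,\eta)$ and $(n+1,\eta)$ is at most the largest atom of the first one, which is $O((n\eta(1-\eta))^{-1/2})$. Consequently
\[
\sum_\bk|b_{\bn,s}(\bk)-b_{\bN,s}(\bk)|\le\frac{C|\bn-\bN|}{\sqrt{N\kappa s}} .
\]
We combine this with \eqref{binom} for $\bn$ and for $\bN$, and average over $\bn$. By \eqref{var}, the terms with $|\bn-\bN|>\sqrt N$ have total weight at most $C/\ell$. Thus
\[
\Tr\big|\cT_s\rho_{N,0}-\cT_s\E\,G(\phi_0,\Sigma_0)\big|\le C\Big(s+\frac1{\sqrt{\ell\kappa s}}+\frac1\ell\Big).
\]
For $s=\kappa^{1/4}$ and $\ell=\kappa^{-7/4}$ the right hand side is at most $C\kappa^{1/4}$. By contractivity, this bound persists at all later times. Applying \eqref{gaussmain} for each value of the phases proves Theorem \ref{thm:fact}.\qed

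\begin{remark}
The number of species plays no role in the argument, which applies to one species or to any fixed number of them. Moreover, \eqref{gaussmain} holds for every operator $h\ge0$ and every real symmetric $w$ that satisfy \eqref{H1}--\eqref{H4}. By linearity, it extends to arbitrary mixtures of initial states that satisfy \eqref{init}.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:H}}\label{app:H}

\subsection{Magnetic case}

The change of units replaces $m_i$ by $\Lambda m_i$ and $\lambda$ by $\lambda/\Lambda$. So we may assume $\lambda\sqrt{\bar m}\le1$, where $\bar m=\max(m_1,m_2)$. The form domain of $S^{(i)}$ consists of all $f\in L^2$ with $D_Af,\sqrt{V^{(i)}}f\in L^2$, and $C_c^\infty$ is a form core \cite{Si}. The diamagnetic inequality, combined with the inequalities of Hardy and Sobolev, gives
\[
\sup_x\big\||x-\cdot|^{-1}f\big\|+\|f\|_{L^6}\le C\sqrt{\bar m}\,\|f\|_+ .
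\]
This proves \eqref{H1}, and also $\|\omega\|_\infty\le C\|f\|_+\|g\|$ and $\|\nabla U\|_\infty\le C\sqrt{\bar m}\,\|f\|_+^2$.

By the Hardy--Littlewood--Sobolev inequality \cite{LL},
\[
\|\nabla\omega\|_{L^3}\le C\lambda\|fg\|_{L^{3/2}}\le C\|f\|_+\|g\| .
\]
Now \eqref{H2} follows from $D_A(\omega k)=\omega D_Ak-\ii k\nabla\omega$, from the same identity for $\bar\omega$, and from the $L^6$ bound on $k$. Since $U$ is real, the only contribution to the left hand side of \eqref{H3} is $(2m_i)^{-1}\mathrm{Im}\langle D_Ak,-\ii k\nabla U\rangle$ for each species. This proves \eqref{H3}.

For \eqref{H4}, let $\chi$ be a smooth compactly supported function on $X\times X$. Then $\langle\chi,w\,(g\otimes f)\rangle=\langle k,g\rangle$, where $k(x)=\int w(x,y)\bar f(y)\chi(x,y)\,dy$. By duality it suffices to show $\|k\|_+\le C\|f\|_+\|\chi\|_+$. The terms in which $w$ is not differentiated are bounded by the Cauchy--Schwarz inequality in $y$ and \eqref{H1}. The remaining term in $D_Ak$ is pointwise at most
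\[
\lambda\int\frac{|f(y)||\chi(x,y)|}{|x-y|^2}\,dy\le C\lambda\bar m\,\|f\|_+\|\chi(x,\cdot)\|_+ .
\]
Its $L^2$ norm is at most $C\sqrt{\bar m}\,\|f\|_+\|\chi\|_+$, which is the required bound.

\subsection{Semi-relativistic case}

In the new units $\int(1+|p|)|\hat u^{(i,j)}(p)|\,dp\le1$. In particular $|w|\le1$, which gives \eqref{H1}. The function $\sqrt{m_i^2+p^2}$ is Lipschitz with constant one, so $\|\e^{-\ii p\cdot x}h\,\e^{\ii p\cdot x}-h\|\le|p|$. Hence multiplication by $\e^{\ii p\cdot x}$ has norm at most $(1+|p|)^{1/2}$ for both $\|\cdot\|_+$ and $\|\cdot\|_-$, and its commutator with $h$ has norm at most $|p|$.

For each species, $\omega$ is a superposition of plane waves whose coefficients have $L^1((1+|p|)dp)$ norm at most $C\|f\|\|g\|$. This gives \eqref{H2}, and for $g=f$ it gives \eqref{H3}. Finally, \eqref{H4} follows by integrating the bound
\[
\|\e^{\ii p\cdot x}g\otimes\e^{-\ii p\cdot y}f\|_-\le(1+|p|)^{1/2}\|g\|_-\|f\|
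\]
against $|\hat u^{(i,j)}|$.\qed

\section{Proof of Theorem \ref{thm:wp} and of \eqref{energy}}\label{app:wp}

We again take $\Lambda=1$. By \eqref{H2}, the nonlinearity in \eqref{hartree} is Lipschitz on bounded subsets of $\fh^+$. The contraction principle gives a unique local mild solution, which continues as long as $\|\phi_t\|_+$ stays bounded. As in \cite[Appendix B]{AHH}, the energy can be differentiated in the interaction picture, because $\e^{\ii th}\phi_t$ is $C^1$ in $\fh^+$.

Let $I=\langle\phi_t,U_t\phi_t\rangle$ and $Q=\|\phi_t\|_+^2+C_0^2\|\phi_t\|^6$. By \eqref{H1},
\[
|I|\le C_0\|\phi_t\|_+\|\phi_t\|^3\le Q/2,\qquad\text{so}\qquad\tfrac34Q\le\cE(\phi_t)\le\tfrac54Q .
\]
The Hamiltonian part of \eqref{hartree} conserves mass and energy. Therefore
\[
\partial_t\cE(\phi_t)=-\kappa\big(\|\phi_t\|_+^2+I+3C_0^2\|\phi_t\|^6\big)\le-\frac\kappa2Q\le-\frac{2\kappa}5\cE(\phi_t).
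\]
This proves \eqref{energy}, and shows that the solution is global.

Lemma \ref{lem:lin} holds for any $\phi_0\in\fh^+$, with constants that depend on $\cE(\phi_0)$. Condition \eqref{unc} is preserved by symplectic congruences and by convex combinations. Hence \eqref{cov} defines covariances with finite $\cK$. At a kick, $\cK(\Sigma^\flat)\le\cK(\Sigma)$. By \eqref{split}, the conditional expectation of $\|\zeta\|_+^2$ is at most $\cK(\Sigma)$, so $\zeta\in\fh^+$ almost surely. The theorem follows by induction on the number of steps.\qed

\end{document}
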